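\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\bar p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The threshold for compact support]{The sharp threshold for compact support in stochastic heat equations with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when non-negative weak solutions of
\[
\partial_t Y=\Delta Y+Y^\gamma\dot L
\]
on $\R^d$ have compact support, where $\dot L$ is a one-sided white stable noise of index $\alpha\in(1,2)$. If $\gamma<1$, every solution has the compact support property, and a finite initial measure with unbounded support becomes compactly supported instantly. This proves two conjectures of Hughes. If $\gamma\ge1$, every non-zero solution is locally bounded away from zero at positive times.

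We also find the exact tail exponents of the extinction time and of the range when $\gamma<1$, and show that Mytnik's sufficient condition for the existence of solutions is necessary. The results for $\gamma<1$ hold for Gaussian white noise as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the support of non-negative solutions to the stochastic heat equation
\begin{equation}\label{e_spde}
\partial_tY(t,x)=\Delta Y(t,x)+Y(t,x)^\gamma\dot L(t,x),\qquad t>0,\ x\in\R^d .
\end{equation}
Here $\gamma>0$, and $\dot L$ is a space-time white $\alpha$-stable noise without negative jumps. We are mainly interested in $\alpha\in(1,2)$, but we also allow $\alpha=2$, which is Gaussian white noise.

For $\alpha\in(1,2)$, Hughes \cite{H} proved that compactness of the support is preserved if $d=1$ and $\gamma\in(2-\alpha,1)$, or if $2\le d<2/(\alpha-1)$ and $\gamma\in[1/\alpha,1)$. He conjectured that the lower bounds on $\gamma$ can be removed, and that the support is compact at positive times even if the initial measure is only assumed to be finite. Theorem~\ref{thm_main} proves both conjectures, and shows that solutions are strictly positive when $\gamma\ge1$. The main tool for $\gamma<1$ is a local hitting estimate, Theorem~\ref{thm_hit}, which is precise enough to give the exact survival exponents.

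\subsection{Preliminaries}

Set $p:=\alpha\gamma$. Let $\cM_f(\R^d)$ be the space of finite non-negative measures with the weak topology. We write $\langle\mu,\phi\rangle=\int\phi\,d\mu$, and $S(\mu)$ for the closed support of $\mu$. The martingale measure $L$ is described in Section~\ref{ss_noise}.

\begin{definition}\label{def_sol}
Let $\alpha\in(1,2]$, $\gamma>0$ and $d\in\N$. A weak solution of \eqref{e_spde} with initial state $Y_0\in\cM_f(\R^d)$ consists of a filtered probability space satisfying the usual conditions, an $\alpha$-stable martingale measure $L$, an adapted c\`adl\`ag $\cM_f(\R^d)$-valued process $(Y_t)_{t\ge0}$ started at $Y_0$, and a predictable field $Y(t,x)\ge0$, such that:
\begin{itemize}
\item almost surely, $Y_t(dx)\,dt=Y(t,x)\,dx\,dt$, and $Y^p$ is integrable on bounded subsets of $(0,\infty)\times\R^d$;
\item for each $\phi\in C_c^\infty(\R^d)$, almost surely, for all $t\ge0$,
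\begin{equation}\label{e_weak}
\langle Y_t,\phi\rangle=\langle Y_0,\phi\rangle+\int_0^t\langle Y_s,\Delta\phi\rangle\,ds+\int_{(0,t]\times\R^d}\phi(y)Y(s,y)^\gamma L(ds,dy).
\end{equation}
\end{itemize}
\end{definition}

This includes the solutions of both Definition~1.1 and Definition~5.1 in \cite{H}. Those definitions also require $\int_0^t\int Y^p\,dy\,ds<\infty$, which turns out to be automatic (Lemma~\ref{lem_basic}); this answers the question in \cite[Remark~1.3]{H}. Throughout the paper we write
\[
V_t:=Y_t(\R^d),\qquad m:=Y_0(\R^d),\qquad\text{and we assume that } m>0 .
\]

For $\alpha\in(1,2)$, Mytnik \cite{My} constructed a weak solution for every finite initial measure under the condition
\begin{equation}\label{e_range}
\max\{\alpha,p\}<1+\frac2d .
\end{equation}
It is suggested in \cite[Section~1.3]{H} that the restriction $\alpha<1+2/d$ is necessary, as is known for $p=1$ from the theory of superprocesses \cite{D}. For $\gamma=1$ it is also the threshold for non-degeneracy of the polymer model of Berger and Lacoin \cite{BL}. In fact both restrictions in \eqref{e_range} are necessary.

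\begin{theorem}\label{thm_exist}
If a weak solution exists, then $\alpha<1+2/d$, and if $\alpha<2$ then also $p<1+2/d$. Hence, for $\alpha\in(1,2)$, a weak solution with a given non-zero initial state exists if and only if \eqref{e_range} holds.
\end{theorem}

None of our arguments uses uniqueness, a comparison principle or the Markov property. The results therefore apply to every weak solution.

\subsection{The local hitting estimate}

Put $Y(t,x)=0$ for $t\le0$. We define the occupation measure and the open parabolic cylinders by
\[
\cA(Q):=\int_QY(t,x)\,dt\,dx,\qquad Q_r(t_0,x_0):=(t_0-r^2,t_0)\times B(x_0,r).
\]
A point $(t_0,x_0)\in(0,\infty)\times\R^d$ is called \emph{$r$-admissible} if $t_0\ge4r^2$ or $Y_0(B(x_0,2r))=0$. For $\gamma<1$ let
\begin{equation}\label{e_kappa}
\kappa:=\frac{d+2-dp}{\alpha-p},
\end{equation}
which is positive under \eqref{e_range}.

\begin{theorem}\label{thm_hit}
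Let $\alpha\in(1,2]$ and $\gamma\in(0,1)$. There is a constant $C=C(\alpha,\gamma,d)$ such that for every weak solution, every $r>0$ and every $r$-admissible $(t_0,x_0)$,
\[
\bP\big(\cA(Q_r(t_0,x_0))>0\big)\le C\,\E\Big(1\wedge r^{-2-\kappa}\cA(Q_{2r}(t_0,x_0))\Big).
\]
\end{theorem}

The right side is at most linear in the mass, so the estimate can be summed over a covering of $\R^d$. For super-Brownian motion, hitting estimates that are linear in the mass come from the log-Laplace equation \cite{I,DIP}, which is not available when $p\ne1$.

\subsection{The compact support property}

A solution has the \emph{compact support property} if, almost surely, $\bigcup_{s\le t}S(Y_s)$ is bounded for every $t$. Consider first Gaussian noise and compactly supported initial data. The property was proved by Iscoe \cite{I} for $\gamma=1/2$, by Shiga \cite{S} for $\gamma<1/2$, and by Mueller and Perkins \cite{MP} for $\gamma<1$. Krylov \cite{K} found another proof, which was adapted to coloured noise in \cite{HKY1} and to stable noise in \cite{H}. For $\gamma\ge1$, Mueller \cite{Mu} proved strict positivity. Recent related work treats systems of SDEs \cite{HO} and irregular drifts \cite{MW}.

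Define the extinction time and the maximal displacement of the support by
\[
\zeta:=\inf\{t:Y_t=0\},\qquad \cR:=\sup\{\operatorname{dist}(x,S(Y_0)):x\in S(Y_t),\ t\ge0\}.
\]

\begin{theorem}\label{thm_main}
Let $\alpha\in(1,2)$ and $d\in\N$, and let $Y$ be any weak solution of \eqref{e_spde} with non-zero initial state $Y_0\in\cM_f(\R^d)$.

{\bf (a) [Compact support]} If $\gamma\in(0,1)$, then almost surely $\zeta<\infty$, $\cR<\infty$, and $\bigcup_{t\ge\delta}S(Y_t)$ is bounded for every $\delta>0$. In particular, if $S(Y_0)$ is compact, then $Y$ has the compact support property.

{\bf (b) [Strict positivity]} If $\gamma\ge1$, then almost surely, for every $R>1$ there is a random $c>0$ such that
\[
Y_t(dx)\ge c\,dx\ \text{ on }B(0,R),\quad\text{for all }t\in[1/R,R].
\]
In particular, almost surely $S(Y_t)=\R^d$ for all $t>0$.

For $\alpha=2$, part (a) holds as stated, and part (b) holds for $\gamma\in[1,3/2)$.
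\end{theorem}

Part (a) also improves what is known for Gaussian noise. Han, Kim and Yi \cite{HKY2} recently proved instantaneous compactness of the support in that setting. For $\gamma\in(1/2,1)$ they require $Y_0$ to have a finite moment of some order greater than $(2\gamma-1)/(2-2\gamma)$, and for $\gamma<1/2$ their result is conditional on uniqueness in law. Neither assumption is needed here. Their work covers more general operators and coefficients, which we do not consider. As for part (b), when $\gamma=1$ and $\alpha<2$, almost sure positivity at a fixed point is known for the solution given by the polymer partition function; see \cite{BL} and \cite[Theorem~A]{BCL}.

Our last theorem shows that the exponent $\kappa$ is sharp.

\begin{theorem}\label{thm_tails}
Let $\alpha\in(1,2]$ and $\gamma\in(0,1)$. There are constants $c,C>0$, depending only on $(\alpha,\gamma,d)$, such that for every weak solution
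\[
c\,mR^{-\kappa}\le\bP(\zeta>R^2)\le C\,mR^{-\kappa},\qquad c\,mR^{-\kappa}\le\bP(\cR>R)\le C\,mR^{-\kappa}.
\]
The upper bounds hold for all $R>0$, and the lower bounds for $R\ge m^{1/\kappa}\vee\operatorname{diam}S(Y_0)$.
\end{theorem}

For $p=1$ we have $\kappa=2/(\alpha-1)$, the classical exponent of super-Brownian motion with stable branching.

Here is an outline of the proofs. From \cite{K,H} we take the following principle: since the solution is non-negative, the noise in a region cannot be much larger than the mass flowing into it. If a cylinder has occupation mass $a$, this bounds $\iint Y^p$ on a smaller cylinder by roughly $a^\alpha$. When $p<1$, such a bound does not control $\iint Y$, because the mass may sit in high peaks. In \cite{H} the peaks are controlled by global moment bounds that do not become small with $a$, and this leads to the condition $\gamma>2-\alpha$. We prove instead that the local $L^{q_0}$ norm is itself of order $a$, for some $q_0>1$. Interpolation between $L^p$ and $L^{q_0}$ then bounds the mass of the smaller cylinder by a power of $a$ greater than one, whenever $\gamma<1$.

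We iterate this over shrinking cylinders in the manner of De Giorgi; see \cite{HWW,FG} for other stochastic iterations of this kind. Iterating truncated first moments, rather than probabilities, keeps the final bound linear in the mass.

For $\gamma\ge1$ we study the local martingale $s\mapsto P_{t-s}Y_s(x)$, where $(P_t)$ is the heat semigroup. We show that it is very unlikely to suffer many small relative losses in a short time. Counting successive losses is an idea from \cite{Mu,MN}. The comparison principle used in those papers is replaced here by an $L^q$ estimate for the Brownian bridge kernel.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{s_calc} collects the estimates on stochastic integrals. Theorem~\ref{thm_hit} is proved in Section~\ref{s_hit}, Theorems~\ref{thm_main}(a) and~\ref{thm_tails} in Section~\ref{s_compact}, and Theorem~\ref{thm_main}(b) in Section~\ref{s_pos}. Theorem~\ref{thm_exist} is proved in Section~\ref{s_exist}, using only Section~\ref{ss_noise} and Lemmas~\ref{lem_clock} and~\ref{lem_basic}. It allows us to assume \eqref{e_range} in Sections~\ref{s_hit}--\ref{s_pos}.

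\medskip
\noindent{\bf Notation.} Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(\alpha,\gamma,d)$ and on fixed exponents. The kernel of $P_t$ is $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For $q\ge1$,
\begin{equation}\label{e_heat}
\|g_t\|_q^q=Ct^{-d(q-1)/2},\qquad\|\nabla g_t\|_q^q=Ct^{-d(q-1)/2-q/2}.
\end{equation}
These are integrable at $t=0$ when $q<1+2/d$ and $q<(d+2)/(d+1)$, respectively.

\section{Stable stochastic integration}\label{s_calc}

\subsection{Stable martingale measures}\label{ss_noise}

For $\alpha<2$, let $N$ be an $(\cF_t)$-Poisson random measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $\hat N=ds\,dy\,\nu(dr)$, where
\[
\nu(dr)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}r^{-1-\alpha}dr,\qquad\text{so that}\qquad\int(e^{-\lambda r}-1+\lambda r)\,\nu(dr)=\lambda^\alpha\quad(\lambda\ge0).
\]
With $\tilde N=N-\hat N$, the stable martingale measure is $L(ds,dy)=\int r\,\tilde N(ds,dy,dr)$; see \cite[Section~2.2]{H}. For $\alpha=2$, $L$ is $\sqrt2$ times an $(\cF_t)$-Gaussian white noise.

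An \emph{integrand} is a predictable field $f$ such that
\[
T_f(t):=\int_0^t\int|f(s,y)|^\alpha\,dy\,ds<\infty\quad\text{a.s. for all }t.
\]
Its integral $(f\cdot L)_t=\int_{(0,t]\times\R^d}f\,dL$ is a c\`adl\`ag local martingale. It is continuous if $\alpha=2$, and otherwise jumps by $rf(s,y)$ at the points $(s,y,r)$ of $N$. For any stopping time $\tau$ and $\lambda>0$,
\begin{equation}\label{e_weaktype}
\bP\Big(\sup_{s\le\tau}|(f\cdot L)_s|\ge\lambda\Big)\le C\lambda^{-\alpha}\E\,T_f(\tau).
\end{equation}
See \cite{B} or \cite[Section~2.3]{H}; for $\alpha=2$ this is Doob's inequality. Stopping when $T_f$ exceeds a small level, we deduce that
\begin{equation}\label{e_dct}
T_{f_n}(t)\to0\text{ in probability}\quad\Longrightarrow\quad\sup_{s\le t}|(f_n\cdot L)_s|\to0\text{ in probability}.
\end{equation}
We also use the standard moment inequality for Poisson integrals (see \cite{MR}): for $q>1$ and predictable $F$,
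\begin{equation}\label{e_poisson}
\E\Big|\int F\,d\tilde N\Big|^q\le C_q\,\E\int|F|^q\,d\hat N+C_q1_{\{q>2\}}\,\E\Big[\Big(\int F^2\,d\hat N\Big)^{q/2}\Big].
\end{equation}
For stochastic integrals that depend on a parameter, we always take jointly measurable versions.

\subsection{Two estimates for stochastic integrals}

The first lemma is a form of the non-negativity principle of \cite{K,H} in which the bounds are linear in the drift.

\begin{lemma}\label{lem_clock}
Let $f\ge0$ be an integrand, $B$ a continuous adapted non-decreasing process with $B_0\ge0$, and $\sigma$ a bounded stopping time. Suppose that $U:=B+f\cdot L\ge0$ on $[0,\sigma]$. For $\lambda>0$ let $\rho=\inf\{s\ge0:U_s\ge\lambda\}$. Then
\[
\bP(\rho\le\sigma)\le\frac{\E B_\sigma}{\lambda},\qquad\E\,T_f(\sigma\wedge\rho)\le e\lambda^{\alpha-1}\E B_\sigma,\qquad\bP(T_f(\sigma)>\lambda^\alpha)\le\frac{4\,\E B_\sigma}{\lambda}.
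\]
\end{lemma}

\begin{proof}
Localization and Fatou's lemma give $\E U_{\sigma\wedge\rho}\le\E B_\sigma$, which implies the first bound. Let $F(u)=\lambda(1-e^{-u/\lambda})$. By It\^o's formula there is a local martingale $X$ with $X_0=0$ such that, for $t\le\sigma$,
\[
F(U_t)+\lambda^{1-\alpha}\int_0^te^{-U_s/\lambda}\,dT_f(s)=F(B_0)+\int_0^te^{-U_s/\lambda}\,dB_s+X_t\le B_t+X_t .
\]
We have $F(U_t)\ge0$, and $e^{-U_s/\lambda}\ge e^{-1}$ for $s<\rho$. Localizing and taking expectations gives the second bound. The third follows from the first two and Markov's inequality, since $1+e<4$.
\end{proof}

The second lemma is an $L^q$-valued version of \eqref{e_weaktype}. Its proof uses the truncation of jumps that underlies the scalar inequality \cite{GM,B}.

\begin{lemma}\label{lem_Lq}
Let $q>\alpha$, $T>0$, and let $D$ be a Borel subset of a Euclidean space. Let $k(s,y;z)$ be a bounded, deterministic, measurable function with $\|k(s,y;\cdot)\|_{L^q(D)}\le K$ for all $(s,y)\in(0,T]\times\R^d$. For an integrand $f$, put
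\[
Z(z)=\int_{(0,T]\times\R^d}k(s,y;z)f(s,y)\,L(ds,dy),\qquad z\in D.
\]
Then for all $\lambda>0$,
\[
\bP\big(\|Z\|_{L^q(D)}>K\lambda\big)\le C(\alpha,q)\,\lambda^{-\alpha}\,\E\,T_f(T).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $K=\lambda=1$. Stopping $f$ when $T_f$ reaches $1$ changes $Z$ only on an event of probability at most $\E T_f(T)$. We may therefore assume that $T_f(T)\le1$.

Let $\alpha<2$. The form of $\nu$ gives
\[
\int_{\{r|f|\le1\}}(r|f|)^b\,\nu(dr)=C_b|f|^\alpha\quad(b>\alpha),\qquad\int_{\{r|f|>1\}}(r|f|)^b\,\nu(dr)=C_b|f|^\alpha\quad(0\le b<\alpha).
\]
Write $Z=Z_1+Z_2-Z_3$, where
\[
Z_1=\int_{\{r|f|\le1\}}kfr\,d\tilde N,\qquad Z_2=\int_{\{r|f|>1\}}kfr\,dN,\qquad Z_3=\int_{\{r|f|>1\}}kfr\,d\hat N,
\]
and all integrals are over $s\le T$. The term $Z_2$ vanishes identically unless $N$ has a point with $s\le T$ and $r|f|>1$. This has probability at most $C\E T_f(T)$. Minkowski's inequality gives $\|Z_3\|_q\le CT_f(T)$. By \eqref{e_poisson},
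\[
\E|Z_1(z)|^q\le C\,\E\iint|k|^q|f|^\alpha+C1_{\{q>2\}}\E\Big[\Big(\iint k^2|f|^\alpha\Big)^{q/2}\Big]\le C\,\E\iint|k|^q|f|^\alpha .
\]
The last step is H\"older's inequality for the measure $|f|^\alpha\,dy\,ds$, which has mass at most one. Integrating over $z$ gives $\E\|Z_1\|_q^q\le C\E T_f(T)$. Markov's inequality, applied to $Z_1$ and $Z_3$, completes the proof for $\alpha<2$.

If $\alpha=2$, then $q>2$, and the Burkholder--Davis--Gundy inequality shows that $Z$ itself satisfies the last display.
\end{proof}

\subsection{Consequences for weak solutions}

\begin{lemma}\label{lem_basic}
Every weak solution has the following properties.

(a) Almost surely, $\int_0^t\int Y^p\,dy\,ds<\infty$ for all $t$.

(b) If $\phi$ is smooth and bounded on $[0,T]\times\R^d$, with bounded derivatives, then almost surely
\begin{equation}\label{e_weak2}
\langle Y_t,\phi_t\rangle=\langle Y_0,\phi_0\rangle+\int_0^t\langle Y_s,(\partial_s+\Delta)\phi_s\rangle\,ds+(\phi Y^\gamma\cdot L)_t,\qquad t\le T.
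\end{equation}

(c) $V=m+Y^\gamma\cdot L$. In particular $\E V_t\le m$, and almost surely $Y_t=0$ for all $t\ge\zeta$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For $\ell\ge1$ let $\chi_\ell=\chi(\cdot/\ell)$. Put $B_s=m+\|\Delta\chi\|_\infty\int_0^sV_u\,du$, which is finite because $V$ is c\`adl\`ag. By \eqref{e_weak}, $B+\chi_\ell Y^\gamma\cdot L\ge0$. For $K>m$ and $\sigma=t\wedge\inf\{s:B_s\ge K\}$, Lemma~\ref{lem_clock} gives
\[
\bP\Big(\int_0^\sigma\int_{B(0,\ell)}Y^p\,dy\,ds>\lambda^\alpha\Big)\le\frac{4K}\lambda .
\]
Letting $\ell$, $\lambda$ and $K$ tend to infinity, in this order, proves (a).

If $\phi(s,y)=a(s)\psi(y)$ with $\psi\in C_c^\infty$, then \eqref{e_weak2} follows from the product rule. Finite sums of such products approximate any compactly supported smooth $\phi$ in $C^2$. A general $\phi$ is the bounded pointwise limit of $\chi_\ell\phi$, together with its first two derivatives. In both approximations we pass to the limit by dominated convergence, part (a) and \eqref{e_dct}. This proves (b). Taking $\phi=1$ gives (c), because a non-negative local martingale is a supermartingale and is absorbed at zero.
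\end{proof}

We will estimate norms of $Y$ by smoothing with $P_\eps$. For bounded continuous $\phi$, almost surely $P_\eps(\phi_tY_t)(x)\to\phi(t,x)Y(t,x)$ for a.e.\ $(t,x)$ as $\eps\downarrow0$. By Fatou's lemma, applied first in $(t,x)$ and then in $\omega$, a tail bound for an $L^q$ norm that is uniform in $\eps$ passes to the limit.

The next lemma is used for strict positivity and for the lower bounds in Theorem~\ref{thm_tails}. Fix $0<t'<t$ and $x\in\R^d$, and let either $h\equiv1$ or $h_s(y)=g_{t-s}(x-y)$. For $s\le t'$ put
\begin{equation}\label{e_M}
M_s:=\langle Y_s,h_s\rangle=M_0+(hY^\gamma\cdot L)_s,\qquad\Theta(s):=\int_0^s\int h^\alpha Y^p\,dy\,du .
\end{equation}
The equality follows from \eqref{e_weak2}. Let $\op=p\vee1$.

\begin{lemma}\label{lem_short}
Assume \eqref{e_range}. There are $C,\theta>0$, depending only on $(\alpha,\gamma,d)$, with the following property. Let $\delta,\xi,\eta\in(0,1]$, and let $\sigma\le\tau\le t'$ be stopping times such that $\tau\le\sigma+\delta$ and $\Theta(\tau)-\Theta(\sigma)\le\eta M_\sigma^\alpha$. Then the event
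\[
G=\Big\{\sup_{s\in[\sigma,\tau]}|M_s-M_\sigma|<\xi M_\sigma,\quad\|hY\|_{L^{\op}((\sigma,\tau)\times\R^d)}\le C\delta^\theta M_\sigma\Big\}
\]
satisfies $\bP(G^c\mid\cF_\sigma)\le C\eta\xi^{-\alpha}$ on $\{M_\sigma>0\}$.
\end{lemma}

\begin{proof}
Let $E\in\cF_\sigma$ be a subset of $\{M_\sigma>0\}$, and put $f=1_EM_\sigma^{-1}1_{(\sigma,\tau]}hY^\gamma$. Then $\E T_f(t')\le\eta\bP(E)$. By \eqref{e_weaktype}, the first inequality in $G$ fails on a subset of $E$ of probability at most $C\eta\xi^{-\alpha}\bP(E)$.

Fix $q\in(\alpha\vee p,1+2/d)$. For $0<\eps<t-t'$ and $(u,z)\in D:=(0,t')\times\R^d$ define
\[
k(s,y;u,z)=1_{\{s\le u\le s+1\}}\,\frac{g_{u+\eps-s}(z-y)\,h_{u+\eps}(z)}{h_s(y)} .
\]
Put $a=u+\eps-s$ and $b=t-u-\eps$. As a function of $z$, the fraction is a translate of $g_v$. Here $v=a$ if $h\equiv1$. In the other case the fraction is a Brownian bridge density, and $v=ab/(a+b)\ge(a\wedge b)/2$. Thus $k$ is bounded, and by \eqref{e_heat},
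\[
\|k(s,y;\cdot)\|_{L^q(D)}^q\le C\int_0^1w^{-d(q-1)/2}\,dw=:K^q<\infty .
\]
The constant $K$ does not depend on $s,y,t,t',x$ or $\eps$.

Apply \eqref{e_weak2} to $(s,y)\mapsto g_{u+\eps-s}(z-y)$ between the times $\sigma$ and $u$, and multiply by $h_{u+\eps}(z)$. Almost surely on $E$, for a.e.\ $(u,z)\in(\sigma,\tau)\times\R^d$, this gives
\[
h_{u+\eps}(z)P_\eps Y_u(z)=\int k(\sigma,y;u,z)\,h_\sigma(y)\,Y_\sigma(dy)+M_\sigma Z(u,z),
\]
with $Z$ as in Lemma~\ref{lem_Lq}. By Minkowski's inequality, the first term on the right has $L^q$ norm at most $KM_\sigma$. By Lemma~\ref{lem_Lq}, $\bP(\|Z\|_q>K)\le C\eta\bP(E)$. Letting $\eps\downarrow0$, we obtain
\[
\bP\big(E\cap\{\|hY\|_{L^q((\sigma,\tau)\times\R^d)}>2KM_\sigma\}\big)\le C\eta\bP(E).
\]
When the first inequality in $G$ holds, we also have
\[
\|hY\|_{L^1((\sigma,\tau)\times\R^d)}=\int_\sigma^\tau M_s\,ds\le2\delta M_\sigma .
\]
Interpolating these two bounds gives the second inequality in $G$, with $\theta\in(0,1]$ defined by $1/\op=\theta+(1-\theta)/q$.
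\end{proof}

\section{The local hitting estimate}\label{s_hit}

In this section and the next, $\gamma\in(0,1)$ and \eqref{e_range} holds. We start with the scaling property that explains \eqref{e_kappa}.

\begin{lemma}\label{lem_scale}
If $Y$ is a weak solution, $r>0$ and $x_0\in\R^d$, then
\[
\tilde Y(t,x)=r^{d-\kappa}Y(r^2t,x_0+rx),\qquad\tilde Y_t(F)=r^{-\kappa}Y_{r^2t}(x_0+rF)
\]
define a weak solution for the filtration $(\cF_{r^2t})_{t\ge0}$.
\end{lemma}

\begin{proof}
Let $\tilde L$ be $r^{-(d+2)/\alpha}$ times the image of $L$ under $(s,y)\mapsto(s/r^2,(y-x_0)/r)$. This is again an $\alpha$-stable martingale measure. Changing variables in \eqref{e_weak} gives the same equation for $(\tilde Y,\tilde L)$, with the stochastic integral multiplied by $r^{-\kappa+(\kappa-d)\gamma+(d+2)/\alpha}$. The exponent is zero by \eqref{e_kappa}.
\end{proof}

This transformation multiplies occupation measures by $r^{-2-\kappa}$. It therefore suffices to prove Theorem~\ref{thm_hit} for $r=1$ and a $1$-admissible point $(t_0,0)$. Fix exponents
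\[
1<q_0<\alpha\wedge\frac{d+2}{d+1},\qquad\alpha<q<1+\frac2d ,
\]
and for $n\ge0$ define
\[
Q^n=Q_{1+2^{-n}}(t_0,0),\qquad A_n=\cA(Q^n),\qquad H_n=\Big(\int_{Q^{n+1}}Y^p\Big)^{1/\alpha}\vee\|Y\|_{L^{q_0}(Q^{n+1})}.
\]

\begin{lemma}\label{lem_step}
For all $n\ge0$ and $a,\lambda>0$,
\[
\bP(H_n>\lambda,\ A_n<a)\le C4^n\lambda^{-1}\,\E(A_n\wedge a).
\]
\end{lemma}

\begin{proof}
Choose a smooth function $0\le\phi\le1$ that equals $1$ on $Q^{n+1}$, vanishes when $s\le t_0-(1+2^{-n})^2$ or $|y|\ge1+2^{-n}$, and satisfies
\[
|\partial_s\phi|+|\nabla\phi|+|\Delta\phi|\le C_04^n .
\]
Admissibility gives $\langle Y_0,\phi_0\rangle=0$. Define
\[
f=\phi Y^\gamma,\qquad B_s=C_04^n\cA\big(Q^n\cap((0,s)\times\R^d)\big),\qquad\sigma=t_0\wedge\inf\{s:B_s\ge C_04^na\}.
\]
Then $b:=\E B_\sigma=C_04^n\E(A_n\wedge a)$, and $\sigma=t_0$ on $\{A_n<a\}$. By \eqref{e_weak2},
\[
B_s+(f\cdot L)_s\ge\langle Y_s,\phi_s\rangle\ge0,\qquad s\le t_0 .
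\]
So Lemma~\ref{lem_clock} applies. Since $\int_{Q^{n+1}}Y^p\le T_f(t_0)$, it gives
\begin{equation}\label{e_step1}
\bP\Big(\int_{Q^{n+1}}Y^p>\lambda^\alpha,\ A_n<a\Big)\le\frac{4b}\lambda .
\end{equation}

It remains to bound the $L^{q_0}$ norm. Let $D=Q^0\cap\{t>0\}$, $(t,x)\in D$ and $\eps\in(0,1)$. Applying \eqref{e_weak2} to $\phi(s,y)g_{t+\eps-s}(x-y)$ yields
\begin{equation}\label{e_mild}
P_\eps(\phi_tY_t)(x)=I(t,x)+\int_{(0,t]\times\R^d}g_{t+\eps-s}(x-y)f(s,y)\,L(ds,dy),
\end{equation}
where
\[
I(t,x)=\int_0^t\int\Big[g_{t+\eps-s}(x-y)(\partial_s+\Delta)\phi-2(\nabla g_{t+\eps-s})(x-y)\cdot\nabla\phi\Big]Y(s,y)\,dy\,ds .
\]
By Minkowski's inequality, \eqref{e_heat} and the choice of $q_0$,
\[
\|I\|_{L^{q_0}(D)}\le CB_{t_0}.
\]

Let $\rho$ be as in Lemma~\ref{lem_clock}. Let $Z(t,x)$ be the stochastic integral in \eqref{e_mild} with $f$ replaced by $f1_{(0,\sigma\wedge\rho]}$. By \eqref{e_heat}, the kernel $1_{\{s\le t\}}g_{t+\eps-s}(x-y)$ has $L^q(D)$ norm at most a constant $K$, independent of $s,y,t_0$ and $\eps$. Lemmas~\ref{lem_Lq} and~\ref{lem_clock} give
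\[
\bP\big(\|Z\|_{L^q(D)}>K\lambda\big)\le C\lambda^{-\alpha}\E\,T_f(\sigma\wedge\rho)\le Cb/\lambda .
\]
Each of the events $\{\rho\le\sigma\}$ and $\{B_\sigma>\lambda\}$ has probability at most $b/\lambda$.

Suppose that $A_n<a$ and that none of these three events occurs. Then $\sigma\wedge\rho=t_0$, so the right side of \eqref{e_mild} equals $I+Z$ a.e.\ on $D$. Since $q_0<q$ and $D$ has bounded volume, its $L^{q_0}(D)$ norm is at most $C\lambda$. Letting $\eps\downarrow0$, we conclude that
\[
\bP\big(\|\phi Y\|_{L^{q_0}(D)}>C\lambda,\ A_n<a\big)\le Cb/\lambda .
\]
Replace $\lambda$ by $\lambda/C$ and combine this with \eqref{e_step1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hit}]
We first show that there is $\beta\in(0,1)$ such that
\begin{equation}\label{e_interp}
A_{n+1}^\beta\le CH_n\qquad\text{for all }n\ge0.
\end{equation}
If $p\ge1$, H\"older's inequality gives $A_{n+1}\le C(\int_{Q^{n+1}}Y^p)^{1/p}\le CH_n^{1/\gamma}$, and we take $\beta=\gamma$. If $p<1$, define $\vartheta\in(0,1)$ by $1=\vartheta/p+(1-\vartheta)/q_0$. H\"older's inequality now gives
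\[
A_{n+1}\le\Big(\int_{Q^{n+1}}Y^p\Big)^{\vartheta/p}\,\|Y\|_{L^{q_0}(Q^{n+1})}^{1-\vartheta}\le H_n^{\vartheta/\gamma+1-\vartheta}.
\]
The last exponent is greater than one because $\gamma<1$, and we let $\beta$ be its reciprocal.

Define $\Lambda>1$ by $\Lambda^{1-\beta}=8$, and set
\[
a_n=\Lambda^{-n},\qquad u_n=\E\big(1\wedge(A_n/a_n)\big).
\]
Then $\bP(A_n\ge a_n)\le u_n$ and $\E(A_n\wedge a_n)=a_nu_n$. By \eqref{e_interp} and Lemma~\ref{lem_step},
\begin{align*}
u_{n+1}&\le\bP(A_n\ge a_n)+\int_0^1\bP(A_{n+1}>va_{n+1},\ A_n<a_n)\,dv\\
&\le u_n+C4^na_nu_n\int_0^1(va_{n+1})^{-\beta}\,dv\\
&\le(1+C2^{-n})\,u_n .
\end{align*}
The last line uses $\beta<1$ and $4^na_na_{n+1}^{-\beta}=\Lambda^\beta2^{-n}$. Hence $u_n\le Cu_0$ for all $n$.

Every $Q^n$ contains $Q_1(t_0,0)$. So on the event $\{\cA(Q_1(t_0,0))>0\}$ we have $A_n/a_n\to\infty$. By Fatou's lemma,
\[
\bP\big(\cA(Q_1(t_0,0))>0\big)\le\liminf_{n\to\infty}u_n\le Cu_0=C\,\E\big(1\wedge\cA(Q_2(t_0,0))\big).\qedhere
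\]
\end{proof}

\section{Compact support for $\gamma<1$}\label{s_compact}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a) and of the upper bounds in Theorem~\ref{thm_tails}]
For $r>0$ consider the grid $(r^2/2)\N\times(r/\sqrt d)\Z^d$. Let $J_{r,T}$ be the number of $r$-admissible grid points $(t_0,x_0)$ with $t_0\le T$ and $\cA(Q_r(t_0,x_0))>0$. The cylinders $Q_{2r}$ attached to the grid points have overlap bounded in terms of $d$. Hence Theorem~\ref{thm_hit} and Lemma~\ref{lem_basic}(c) give
\begin{equation}\label{e_count}
\E J_{r,T}\le Cr^{-2-\kappa}\int_0^T\E V_s\,ds\le CmTr^{-2-\kappa}.
\end{equation}

Suppose that $s\ge0$ and $x\in S(Y_s)$. There is a grid point $(t_0,x_0)$ with $s<t_0\le s+r^2/2$ and $|x-x_0|<r$. The open cylinder $Q_r(t_0,x_0)$ contains $(s,x)$, so it has positive occupation measure by the right-continuity of $Y$. This grid point is $r$-admissible if
\[
s\ge4r^2\qquad\text{or}\qquad\operatorname{dist}(x,S(Y_0))\ge3r .
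\]
We use this observation three times.

First, if $Y_{R^2}\ne0$, then $J_{R/2,2R^2}\ge1$. By \eqref{e_count}, $\bP(\zeta>R^2)\le CmR^{-\kappa}$. In particular $\zeta<\infty$ almost surely.

Second, if $\cR>R$ and $\zeta\le R^2$, then $J_{R/3,2R^2}\ge1$. Hence $\bP(\cR>R)\le CmR^{-\kappa}$, and $\cR<\infty$ almost surely.

Third, let $\delta>0$ and $r=\sqrt\delta/2$. Almost surely $J_{r,T}<\infty$ for all $T$, so $\bigcup_{\delta\le s\le T}S(Y_s)$ is bounded for all $T$. As $\zeta<\infty$, the set $\bigcup_{s\ge\delta}S(Y_s)$ is bounded. We finish by letting $\delta\downarrow0$ along a sequence.
\end{proof}

For the lower bounds, we show that with probability of order $m$ the total mass reaches one and then stays large for a definite time.

\begin{lemma}\label{lem_survive}
There are $c_0,\delta\in(0,1)$, depending only on $(\alpha,\gamma,d)$, with the following property. If $m\le1$ and $S(Y_0)\subset\overline B(0,1)$, then the event $E$ that $V\ge1/2$ on some closed interval of length $\delta$ satisfies $\bP(E)\ge c_0m$.
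\end{lemma}

\begin{proof}
Use the notation \eqref{e_M} with $h\equiv1$, so that $M=V$. Let $\rho=\inf\{s:V_s\ge1\}$ and $W=\sup_sV_{s\wedge\rho}$. Lemma~\ref{lem_clock} with $B\equiv m$, and monotone convergence, give $\E\Theta(\rho)\le em$. By \eqref{e_weaktype}, $\bP(W>\lambda)\le Cm\lambda^{-\alpha}$ for $\lambda\ge2$. Thus $V_{\cdot\wedge\rho}$ is a uniformly integrable martingale. Its limit is zero on $\{\rho=\infty\}$, because $\zeta<\infty$. For $\lambda\ge2$ it follows that
\[
m=\E(V_\rho;\rho<\infty)\le\lambda\bP(\rho<\infty)+\E(W;W>\lambda)\le\lambda\bP(\rho<\infty)+Cm\lambda^{1-\alpha}.
\]
Taking $\lambda$ large gives $\bP(\rho<\infty)>4c_0m$ for a constant $c_0>0$. Choose $n$ with $\bP(\rho\le n)\ge4c_0m$. By the upper bound already proved, there is a constant $R_1$ such that $\bP(\cR>R_1)\le c_0m$.

Apply Lemma~\ref{lem_short} with $t'=n+1$, $\xi=1/2$, $\sigma=\rho\wedge n$ and
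\[
\tau=(\sigma+\delta)\wedge\inf\{s\ge\sigma:\Theta(s)-\Theta(\sigma)\ge\eta V_\sigma^\alpha\}.
\]
Choose the constant $\eta$ so that the conditional probability in that lemma is at most $1/2$. The event $G\cap\{\rho\le n,\ \cR\le R_1\}$ then has probability at least $c_0m$.

On this event $V_\sigma\ge1$, and $Y$ is supported in $\overline B(0,R_1+1)$. Using H\"older's inequality if $p<1$, we get
\[
\Theta(\tau)-\Theta(\sigma)\le C\|Y\|^p_{L^{\op}((\sigma,\tau)\times\R^d)}\le C\delta^{\theta p}V_\sigma^p<\eta V_\sigma^\alpha,
\]
provided the constant $\delta$ is small enough. Hence $\tau=\sigma+\delta$, and $V\ge V_\sigma/2\ge1/2$ on $[\sigma,\sigma+\delta]$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm_tails}]
Let $c_0,\delta,E$ be as in Lemma~\ref{lem_survive}, and let $a\in(0,\sqrt\delta)$ be a constant to be chosen. Suppose first that $m\le1$ and $S(Y_0)\subset\overline B(0,a)$. Then $\bP(\zeta>a^2)\ge\bP(E)\ge c_0m$.

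Fix a non-negative $\psi\in C_c^\infty(\R^d)$ equal to $5-|y|^2$ near $\overline B(0,2)$, and put $\phi=a^2\psi(\cdot/a)$. Let
\[
\tau=\inf\big\{s:\cA((0,s)\times\{|y|>2a\})>0\big\}.
\]
By \eqref{e_weak}, $\langle Y_{s\wedge\tau},\phi\rangle+2d\int_0^{s\wedge\tau}V_u\,du$ is a non-negative local martingale. Therefore $\E\int_0^\tau V_u\,du\le Ca^2m$. On $E\cap\{\cR\le a\}$ we have $\tau=\infty$ and $\int_0^\tau V_u\,du\ge\delta/2$. So
\[
\bP(E\cap\{\cR\le a\})\le Ca^2m/\delta\le c_0m/2
\]
if $a$ is small enough. It follows that $\bP(\cR>a)\ge c_0m/2$.

In general, given $R\ge m^{1/\kappa}\vee\operatorname{diam}S(Y_0)$, apply Lemma~\ref{lem_scale} with $r=R/a$ and $x_0\in S(Y_0)$. The rescaled initial state has mass $a^\kappa mR^{-\kappa}\le1$ and is supported in $\overline B(0,a)$. The two bounds just proved, applied to the rescaled solution, are the required ones.
\end{proof}

\section{Strict positivity for $\gamma\ge1$}\label{s_pos}

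In this section $\gamma\ge1$ and \eqref{e_range} holds, so that $\alpha\le p=\op<1+2/d$. Define
\[
M^{t,x}_s=P_{t-s}Y_s(x)\quad(0\le s<t),\qquad\tau_K=\inf\Big\{s:\int_0^s\int Y^p\,dy\,du\ge K\Big\}.
\]
By Lemma~\ref{lem_basic}(a), $\tau_K\to\infty$ almost surely. By \eqref{e_M}, $M^{t,x}$ has no negative jumps. Let $\beta=\theta/4$, with $\theta$ as in Lemma~\ref{lem_short}.

\begin{lemma}\label{lem_loss}
For every $K>0$ there is $\delta(K)\in(0,1)$ with the following property. Let $0<\delta\le\delta(K)$, $n\in\N$, $t>0$ and $x\in\R^d$, and let $I=[s_0,t']\subset[0,t)$ have length at most $\delta$. Then
\[
\bP\Big(\tau_K\ge t',\ \ M^{t,x}_{s'}<(1-\delta^\beta)^{n+1}M^{t,x}_s\text{ for some }s\le s'\text{ in }I\Big)\le\delta^{\beta n}.
\]
\end{lemma}

\begin{proof}
Write $M=M^{t,x}$, $\xi=\delta^\beta$ and $\eta=\xi^{\alpha+2}$, and let $h$ and $\Theta$ be as in \eqref{e_M}. For a stopping time $\sigma$ with values in $I$, let
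\[
\sigma^+=\inf\{s\in[\sigma,t']:|M_s-M_\sigma|\ge\xi M_\sigma\},\qquad\inf\emptyset=\infty .
\]
We claim that, for small $\delta$,
\begin{equation}\label{e_oneloss}
\bP(\sigma^+\le t'\wedge\tau_K\mid\cF_\sigma)\le\xi\qquad\text{on }\{M_\sigma>0\}.
\end{equation}
Apply Lemma~\ref{lem_short} with
\[
\tau=\sigma\vee\Big(t'\wedge\tau_K\wedge\inf\{s\in[\sigma,t']:\Theta(s)-\Theta(\sigma)\ge\eta M_\sigma^\alpha\}\Big).
\]
The event $G$ fails with conditional probability at most $C\xi^2\le\xi$. On $G$, H\"older's inequality on $(\sigma,\tau)\times\R^d$ gives
\[
\Theta(\tau)-\Theta(\sigma)=\int_\sigma^\tau\int(hY)^\alpha Y^{p-\alpha}\le K^{1-\alpha/p}\|hY\|_p^\alpha\le CK^{1-\alpha/p}\delta^{\alpha\theta}M_\sigma^\alpha .
\]
This is where we use $\gamma\ge1$. Since $(\alpha+2)\beta<\alpha\theta$, the right side is less than $\eta M_\sigma^\alpha$ for small $\delta$. So on $G$ we have $\sigma^+>\tau\ge t'\wedge\tau_K$, which proves \eqref{e_oneloss}.

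If $M_{s_0}=0$, then $Y$ vanishes from time $s_0$ on, and the event in the lemma does not occur. On $\{M_{s_0}>0\}$, set $\sigma_0=s_0$ and $\sigma_{j+1}=\sigma_j^+$, with $\sigma_{j+1}=\infty$ if $\sigma_j=\infty$. Since $M$ has no negative jumps,
\[
M_{\sigma_{j+1}}\ge(1-\xi)M_{\sigma_j}>0\qquad\text{whenever }\sigma_{j+1}\le t' .
\]
Applying \eqref{e_oneloss} successively at the times $\sigma_j\wedge t'$ gives $\bP(M_{s_0}>0,\ \sigma_n\le t'\wedge\tau_K)\le\xi^n$.

Suppose finally that $\sigma_n>t'$, and let $s\le s'$ in $I$. Then $s\in[\sigma_i,\sigma_{i+1})$ and $s'\in[\sigma_j,\sigma_{j+1})$ for some $i\le j<n$. Therefore
\[
M_{s'}\ge(1-\xi)^nM_{\sigma_i}\ge\frac{(1-\xi)^n}{1+\xi}M_s\ge(1-\xi)^{n+1}M_s .\qedhere
\]
\end{proof}

Fix $(t,x)$ and $t'<t$, and divide $[0,t']$ into intervals of length at most $\delta(K)$. Apply the lemma on each of them, let $n\to\infty$, and then let $K\to\infty$. Since $M_0^{t,x}>0$, we obtain
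\begin{equation}\label{e_fixedpos}
\inf_{s\le t'}M_s^{t,x}>0\qquad\text{almost surely.}
\end{equation}

To make this uniform in $(t,x)$, we use the Harnack inequality for the heat kernel. For $s<t_1<t_2$,
\begin{equation}\label{e_harnack}
M_s^{t_2,x_2}\ge\Big(\frac{t_1-s}{t_2-s}\Big)^{d/2}\exp\Big(-\frac{|x_2-x_1|^2}{4(t_2-t_1)}\Big)M_s^{t_1,x_1}.
\end{equation}
This follows from the elementary inequality
\[
\frac{|x_2-y|^2}{t_2-s}\le\frac{|x_1-y|^2}{t_1-s}+\frac{|x_2-x_1|^2}{t_2-t_1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
Fix an integer $R>1$, and an integer $n$ with $\beta n>2(d+1)$. Let $\delta_k=2^{-k}$ and
\[
\Gamma_k=\big\{(u,z)\in\delta_k^2\Z^{1+d}:\ 1/(2R)\le u\le R,\ |z|\le R+1\big\}.
\]
This set has $O(\delta_k^{-2(d+1)})$ points. Apply Lemma~\ref{lem_loss} and the Borel--Cantelli lemma on each event $\{\tau_K\ge R\}$, $K\in\N$. Almost surely there is $k_0$ such that, for all $k\ge k_0$ and $(u,z)\in\Gamma_k$,
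\begin{equation}\label{e_grid}
M^{u,z}_{s'}\ge(1-\delta_k^\beta)^{n+1}M_s^{u,z}\qquad\text{whenever }u-\delta_k\le s\le s'\le u-\delta_k/4 .
\end{equation}
We may assume that $k_0$ is larger than any given constant depending on $R$ and $d$.

Now let $t\in[1/R,R]$ and $|x|\le R$. For $k\ge k_0$ put $s_k=t-\delta_k$, and choose $(t_k,x_k)\in\Gamma_k$ with
\[
t-2\delta_k^2<t_k\le t-\delta_k^2,\qquad|x_k-x|\le\sqrt d\,\delta_k^2 .
\]
Both $s_k$ and $s_{k+1}$ lie in $[t_k-\delta_k,t_k-\delta_k/4]$. Both $t_{k+1}-t_k$ and $t-t_k$ lie in $[\delta_k^2/2,2\delta_k^2]$. Hence \eqref{e_harnack} and \eqref{e_grid} give
\begin{align*}
M^{t_{k+1},x_{k+1}}_{s_{k+1}}&\ge(1-C\delta_k)M_{s_{k+1}}^{t_k,x_k}\ge(1-C\delta_k)(1-\delta_k^\beta)^{n+1}M_{s_k}^{t_k,x_k},\\
M^{t,x}_{s_k}&\ge(1-C\delta_k)M_{s_k}^{t_k,x_k}.
\end{align*}
The product over $k\ge k_0$ of the factors in the first line is positive. Moreover, by \eqref{e_fixedpos} applied to the countably many grid points,
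\[
M_{s_{k_0}}^{t_{k_0},x_{k_0}}\ge\min_{(u,z)\in\Gamma_{k_0}}\ \inf_{s\le u-\delta_{k_0}/4}M_s^{u,z}>0 .
\]
So there is a random $c>0$ such that
\[
P_{\delta_k}Y_{t-\delta_k}(x)\ge c\qquad\text{for all }k\ge k_0,\ t\in[1/R,R],\ |x|\le R .
\]

Let $\phi\ge0$ be continuous with compact support in $B(0,R)$. Integrating the last bound against $\phi$ gives $\langle Y_{t-\delta_k},P_{\delta_k}\phi\rangle\ge c\int\phi$. Since $P_{\delta_k}\phi\to\phi$ uniformly, we get $\langle Y_{t-},\phi\rangle\ge c\int\phi$ for all $t\in[1/R,R]$. Finally $Y_t=\lim_{s\downarrow t}Y_{s-}$, so the same bound holds for $Y_t$ when $t\in[1/R,R)$. As $R$ was arbitrary, the theorem follows.
\end{proof}

\section{The range of existence}\label{s_exist}

We now prove Theorem~\ref{thm_exist}. Let $Y$ be a weak solution, with no assumption on $\gamma$ or $d$. Since $m>0$ and $V$ is right-continuous,
\begin{equation}\label{e_nonzero}
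\int_0^1\int Y^p\,dy\,ds>0\qquad\text{almost surely.}
\end{equation}

\begin{proof}[Proof that $\alpha<1+2/d$]
Fix $(t,x)$ with $t>0$. Apply Lemma~\ref{lem_clock} to the process $s\mapsto P_{t-s}Y_s(x)$ on $[0,t']$, with $B\equiv P_tY_0(x)$. Letting $t'\uparrow t$ and then $\lambda\to\infty$ in its third bound, we obtain
\begin{equation}\label{e_finiteclock}
\int_0^t\int g_{t-s}(x-y)^\alpha Y(s,y)^p\,dy\,ds<\infty\qquad\text{almost surely.}
\end{equation}
By Fubini's theorem, almost surely this holds for a.e.\ $(t,x)$.

Suppose that $\alpha\ge1+2/d$. The sets
\[
D_j=(t-2\cdot4^{-j},t-4^{-j})\times B(x,2^{-j}),\qquad j\ge1,
\]
are disjoint. On $D_j$ we have $g_{t-s}(x-y)^\alpha\ge c2^{jd\alpha}\ge c/|D_j|$. So \eqref{e_finiteclock} implies that the averages of $Y^p$ over $D_j$ tend to zero. The set $D_j$ occupies a fixed proportion of a parabolic ball of radius $2^{1-j}$ centred at $(t,x)$. By the Lebesgue differentiation theorem for the parabolic metric, the averages converge to $Y(t,x)^p$ for a.e.\ $(t,x)$. Thus $Y=0$ a.e., contradicting \eqref{e_nonzero}.
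\end{proof}

\begin{proof}[Proof that $p<1+2/d$ when $\alpha<2$]
Suppose that $p\ge1+2/d$. We show that a single jump is incompatible with Lemma~\ref{lem_basic}(a).

Consider the points $(s,y,r)$ of $N$ with $rY(s,y)^\gamma>1$. Their counting process has compensator $c\int_0^t\int Y^p\,dy\,ds$, which is finite. Hence there are finitely many such points in any bounded time interval. Let $\sigma$ be the time of the first one. By \eqref{e_nonzero}, the event $E=\{\sigma\le1\}$ has positive probability.

Let $\varphi(y)=\exp(-\sqrt{1+|y|^2})$, so that $|\Delta\varphi|\le C_1\varphi$, and put $c_1=\exp(-\sqrt{1+d})$. For $\ell\in\{1,1/2,1/3,\dots\}$ and $j\in\Z^d$, let $\varphi_{\ell,j}(y)=\varphi(y/\ell-j)$. On $E$, the jump of \eqref{e_weak2} at time $\sigma$ shows that $\langle Y_\sigma,\varphi_{\ell,j}\rangle\ge c_1$ for some $j$. Let $J$ be the first such $j$ in a fixed enumeration of $\Z^d$; it is $\cF_\sigma$-measurable. On $E$ define
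\[
X_s=\langle Y_s,\varphi_{\ell,J}\rangle,\qquad\bar X_\ell=\ell^{-2}\int_\sigma^{\sigma+\ell^2}X_s\,ds,\qquad\eta_\ell=\int_\sigma^{\sigma+\ell^2}\int Y^p\,dy\,ds .
\]
By Lemma~\ref{lem_basic}(a), $\eta_\ell\to0$ almost surely on $E$ as $\ell\to0$.

The integrand $f_\ell=1_E1_{(\sigma,\sigma+\ell^2]}\varphi_{\ell,J}Y^\gamma$ satisfies $T_{f_\ell}(2)\le1_E\eta_\ell$. By \eqref{e_dct}, $W_\ell:=\sup_{s\le2}|(f_\ell\cdot L)_s|\to0$ in probability. Applying \eqref{e_weak2} on each event $E\cap\{J=j\}$ gives
\[
X_s\ge c_1-C_1\bar X_\ell-W_\ell,\qquad s\in[\sigma,\sigma+\ell^2].
\]
Averaging over $s$, we find that $(1+C_1)\bar X_\ell+W_\ell\ge c_1$ on $E$.

On the other hand, H\"older's inequality and $p\ge1+2/d$ give
\[
\bar X_\ell\le C\ell^{-2}\ell^{(d+2)(1-1/p)}\eta_\ell^{1/p}=C\ell^{\,d-(d+2)/p}\eta_\ell^{1/p}\le C\eta_\ell^{1/p}\to0 .
\]
This contradicts $\bP(E)>0$, and completes the proof of Theorem~\ref{thm_exist}.
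\end{proof}

\end{document}
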